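\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Theoremx}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem*{Conjecturex}{Conjecture}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Car}{\mathcal{C}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

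\begin{document}

\title[Constant cycle curves]{Constant cycle curves on supersingular K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a K3 surface in odd characteristic is supersingular if and only if it is swept out by constant cycle curves of order one. This includes Artin invariant $10$, where unirationality remains open. We find equations for these curves in every linear system, and apply them to the singular fibers and Igusa covers of elliptic fibrations.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a K3 surface over an algebraically closed field $k$ of odd characteristic $p$. We call $X$ \emph{supersingular} if its Picard number is $22$. The discriminant of $\NS(X)$ is then $-p^{2\sigma_0}$, where $1\leq\sigma_0\leq10$ is the \emph{Artin invariant}. The main problem about these surfaces goes back to \cite{Artin} and \cite{Shioda}.

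\begin{Conjecturex}[Artin, Shioda]
Every supersingular K3 surface is unirational.
\end{Conjecturex}

Ito and Liedtke \cite{IL} proved this for elliptic K3 surfaces with a $p$-torsion section. They also showed that such a surface is supersingular exactly when it has a single additive fiber. Recently, Zou \cite{Zou} proved the conjecture for $\sigma_0\leq9$, and for surfaces having an elliptic fibration with supersingular generic fiber. The general supersingular K3 surface has $\sigma_0=10$, and it is not known whether any rational curve on it moves.

We do \emph{not} settle this last case. We prove a weaker form of the conjecture for all Artin invariants, in which rational curves are replaced by the curves that behave like them with respect to integral zero-cycles. We then determine these curves completely.

Following Huybrechts \cite{Huy}, an integral curve $D\subset X$ is a \emph{constant cycle curve of order one}, or simply \emph{of order one}, if its generic point has the same class in $\CH_0(X_{k(D)})$ as a closed point of $D$. Rational curves have this property. In characteristic zero, a linear system contains only finitely many curves of order one \cite{Huy}. We say that $X$ is \emph{swept out} by such curves if some linear system contains an irreducible subvariety of positive dimension whose geometric generic member is integral and of order one.

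\begin{Theoremx}
A K3 surface in odd characteristic is supersingular if and only if it is swept out by constant cycle curves of order one.
\end{Theoremx}

Integral coefficients are essential here. By Fakhruddin \cite{Fak}, all points of a supersingular K3 surface have the same class with rational coefficients. We show that the integral class of a point over the function field of a curve is measured exactly by a differential form.

\begin{Theoremx}
Let $X$ be supersingular. Every morphism $f:C\to X$ from a smooth projective curve determines, by a local formula, a regular $1$-form $\theta(f)$ on $C$. Two morphisms $f_1,f_2$ have the same class in $\CH_0(X_{k(C)})$ if and only if $\theta(f_1)=\theta(f_2)$.
\end{Theoremx}

For $\sigma_0=1$, a form of this kind appears in Valloni's work on the Brauer--Manin obstruction \cite{Val}, which builds on van der Geer and Katsura \cite{GK}. We construct it for every $\sigma_0$ from the period of Ogus \cite{Ogus}.

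Letting the curve vary gives equations. We write $F$ for Frobenius, and call an effective divisor $D$ \emph{ordinary} if $F$ is bijective on $H^1(D,\OO_D)$.

\begin{Theoremx}
Let $X$ be supersingular, and let $|L|\cong\PP^g$ be a complete linear system with $g\geq1$. There is a section of $(F^{\sigma_0})^*T_{\PP^g}$ that vanishes at an integral curve if and only if this curve has order one. A zero is simple if and only if the corresponding divisor is ordinary. If the zero scheme is finite, its length is $(g+1)p^{\sigma_0g}$.
\end{Theoremx}

For an elliptic pencil this section is a primitive of a power of the Hasse invariant. We obtain a relation between supersingularity and singular fibers that needs neither a torsion section nor a zero section.

\begin{Theoremx}
Let $X\to\PP^1$ be an elliptic fibration with ordinary generic fiber on a supersingular K3 surface. If it has $m$ multiplicative and $a$ additive fibers, then
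$$m+2a\,\leq\,2p^{\sigma_0}.$$
Moreover, the Igusa cover of the ordinary locus admits an \'etale morphism to $\Aff^1$ that sends all multiplicative fibers to $0$.
\end{Theoremx}

The inequality is a restriction when $p^{\sigma_0}\leq11$, and the Fermat quartic in characteristic $3$ attains it. If there is a $p$-torsion section, the Igusa cover splits, and we recover the single additive fiber of \cite{IL}.

In Section \ref{sec:form} we construct $\theta$, and in Section \ref{sec:chow} we prove that it detects rational equivalence. Section \ref{sec:sweep} contains the characterization of supersingularity. Sections \ref{sec:linear} and \ref{sec:elliptic} treat linear systems and elliptic fibrations.

\section{A differential form on curves}
\label{sec:form}

Unless stated otherwise, $X$ is a supersingular K3 surface, and we put $q=p^{\sigma_0}$. We will often use
$$H^1(X,\OO_X)=H^1(X,\Omega^2_X)=H^0(X,\Omega^1_X)=0,$$
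where the last vanishing is due to Rudakov and Shafarevich, see \cite{RS}. We write $Z^i$ for the sheaf of closed $i$-forms and $\Car:Z^i\to\Omega^i$ for the $p^{-1}$-linear Cartier operator.

Put $N=\NS(X)$. Then $N^\vee/N\cong(\ZZ/p\ZZ)^{2\sigma_0}$, and so $V=pN^\vee/pN$ is a subspace of $N/pN$ of dimension $2\sigma_0$. Let $V_k=V\otimes k$, let $\psi$ be the automorphism $v\otimes a\mapsto v\otimes a^{1/p}$ of $N\otimes k$, and set
$$K\,=\,\ker\bigl(c_1:N\otimes k\to H^2_{\rm dR}(X)\bigr).$$
By Ogus, $K$ is a strictly characteristic subspace of $V_k$. We use this in the following form.

\begin{Theorem}[{\cite[Section 3]{Ogus}}]
There is a vector $e$ such that $e,\psi e,\dots,\psi^{\sigma_0-1}e$ is a basis of $K$ and $e,\psi e,\dots,\psi^{2\sigma_0-1}e$ is a basis of $V_k$.
\end{Theorem}

We fix $e$. There is a unique relation
\begin{equation}\label{eq:relation}
\sum_{j=0}^{2\sigma_0}a_j\,\psi^je\,=\,0,\qquad a_j\in k,\quad a_{2\sigma_0}=1.
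\end{equation}

Choose an affine open cover $\{U_\alpha\}$ of $X$ that trivializes a basis of $N$. This gives transition cocycles $g(M)$ that are multiplicative in $M\in N$. The map $M\mapsto\dlog g(M)$ extends to a $k$-linear map $\gamma$ from $N\otimes k$ to \v{C}ech $1$-cocycles with values in $Z^1$, and
$$\Car\,\gamma(\lambda)\,=\,\gamma(\psi\lambda).$$
We denote the \v{C}ech differential by $\delta$.

\begin{Lemma}\label{connections}
For every $\kappa\in K$ there is a unique $0$-cochain $\eta(\kappa)$ of $1$-forms with $\delta\eta(\kappa)=\gamma(\kappa)$, and it consists of closed forms. Put $\eta=\eta(e)$. Then
\begin{enumerate}
\item $\Car^j\eta=\eta(\psi^je)$ for $0\leq j<\sigma_0$, and
\item for $\xi=\Car^{\sigma_0}\eta$, the forms $d\xi_\alpha$ glue to a non-zero global $2$-form $\omega$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The map $H^1(X,Z^1)\to H^2(X,\Omega^{\geq1}_X)$ is always injective. The second group injects into $H^2_{\rm dR}(X)$ because $H^1(X,\OO_X)=0$. Hence $\gamma(\kappa)$ is the coboundary of a cochain of closed forms. Uniqueness among all cochains of $1$-forms follows from $H^0(X,\Omega^1_X)=0$.

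Since $\delta\,\Car\eta(\kappa)=\gamma(\psi\kappa)$, uniqueness gives (1). Also, $\delta\xi=\gamma(\psi^{\sigma_0}e)$ is closed, so the $d\xi_\alpha$ glue. If they vanished, $\psi^{\sigma_0}e$ would lie in $K$, which it does not.
\end{proof}

Let $f:C\to X$ be a morphism from a smooth projective curve. All $1$-forms on $C$ are closed, so $\Car$ can be iterated on them indefinitely.

\begin{Definition}
We set $\theta(f)=\sum_{j=0}^{2\sigma_0}a_j\,\Car^j(f^*\eta)$. For an integral curve $D\subset X$ with normalization $f$, we write $\theta(D)=\theta(f)$.
\end{Definition}

The coboundary of this cochain is $f^*\gamma(\sum a_j\psi^je)=0$. Thus $\theta(f)\in H^0(C,\Omega^1_C)$. It vanishes if $f$ is constant, and $\theta(f\circ\pi)=\pi^*\theta(f)$ for every finite morphism $\pi$ of curves. The same construction works one dimension higher.

\begin{Lemma}\label{twoform}
Let $f:S\to X$ be a morphism from a smooth connected surface, and let $h\in k(S)^\times$. The forms
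$$\sum_{j=0}^{2\sigma_0}a_j\,\Car^j(\dlog h\wedge f^*\eta_\alpha)$$
glue to a rational $2$-form $\Theta(h)$ on $S$, and $\Theta(hh')=\Theta(h)+\Theta(h')$. Its poles are simple and lie on the support of the divisor of $h$. For every prime divisor $D\subset S$,
$$\Res_D\Theta(h)\,=\,\ord_D(h)\cdot\theta(f|_{\widetilde D}),$$
where $\widetilde D$ is the smooth projective model of $D$.
\end{Lemma}

\begin{proof}
The coboundary equals $\dlog h\wedge f^*\gamma(\sum a_j\psi^je)=0$. The Cartier operator preserves regular $2$-forms, preserves $2$-forms with a simple pole along $D$, and commutes with $\Res_D$. This gives the other assertions.
\end{proof}

A morphism $f:C\to X$ is a $k(C)$-rational point of $X$. We write $[f]$ for its class in $\CH_0(X_{k(C)})$.

\begin{Proposition}\label{necessary}
If $[f_1]=[f_2]$, then $\theta(f_1)=\theta(f_2)$.
\end{Proposition}

\begin{proof}
A closed point of $X_{k(C)}$ gives a finite morphism $\pi:C'\to C$ of smooth projective curves and a morphism $f':C'\to X$. We assign to it the form $\Tr_\pi\theta(f')$, where $\Tr_\pi$ is the trace of Grothendieck duality. This extends $\theta$ additively to all zero-cycles. We must show that the extension vanishes on the divisor of a rational function $h$ on an integral curve in $X_{k(C)}$.

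The normalization of this curve is the generic fiber of a morphism $\pi:S\to C$, where $S$ is a smooth projective surface mapping to $X$. Traces are transitive, and pullback followed by trace is multiplication by the degree. By Lemma \ref{twoform}, the value in question is therefore
$$\sum_D\Tr_{\widetilde D/C}\Res_D\Theta(h),$$
where $D$ runs over the horizontal prime divisors of $S$. This sum vanishes by the residue theorem. Indeed, let $E$ be the reduced horizontal part of the divisor of $h$. Over the generic point of $C$, the sequence
$$\pi_*\omega_S(E)\,\xrightarrow{\ \Res\ }\,\pi_*\omega_E\,\longrightarrow\,R^1\pi_*\omega_S$$
is exact, and the trace $\pi_*\omega_E\to\omega_C$ factors through the second arrow.
\end{proof}

\section{Rational equivalence}
\label{sec:chow}

We now prove the converse of Proposition \ref{necessary}. Let $W$ be a smooth variety over $k$. We need two facts about the Zariski sheaf $\KK_2$ on $W$. The first is the Bloch--Quillen formula $\CH^2(W)=H^2(W,\KK_2)$, which is compatible with pullbacks and, with a suitable choice of sign, with products of divisors \cite{Gillet}. The second is the exact sequence of Zariski sheaves
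\begin{equation}\label{eq:K2}
0\,\to\,\KK_2\,\xrightarrow{\ p\ }\,\KK_2\,\xrightarrow{\ \dlog\ }\,Z^2\,\xrightarrow{\ 1-\Car\ }\,\Omega^2_W,
\end{equation}
which rests on theorems of Suslin and Bloch--Gabber--Kato, see \cite{GL}.

Let $\DD$ be the complex $\dlog:\KK_2\to Z^2$, placed in degrees $0$ and $1$. Multiplication by $p$ is a morphism of complexes $\KK_2\to\DD$. It induces a map
$$\iota\,:\,\CH^2(W)\,\to\,H^2(W,\DD),$$
which commutes with pullbacks.

\begin{Lemma}\label{iota}
The map $\iota$ is injective for $W=X\times X$, and for $W=C\times X$ with $C$ a smooth projective curve. For $W=X\times X$, the projection $H^2(W,\DD)\to\CH^2(W)$ is injective too.
\end{Lemma}

\begin{proof}
By \eqref{eq:K2}, the cohomology sheaves of $\DD$ are $\KK_2$ and $Q=Z^2/\dlog\KK_2$, and $1-\Car$ embeds $Q$ into $\Omega^2_W$. We obtain an exact sequence
$$H^1(W,\DD)\,\to\,H^0(W,Q)\,\to\,\CH^2(W)\,\xrightarrow{\ \iota\ }\,H^2(W,\DD).$$
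In both cases, $H^0(W,\Omega^2_W)$ is spanned by pullbacks of $\omega$. These are locally exact, hence closed and fixed by $1-\Car$. So $H^0(W,Z^2)\to H^0(W,Q)$ is onto. As this map factors through $H^1(W,\DD)$, the map $\iota$ is injective.

For $W=X\times X$, the K\"unneth formula gives $H^0(W,\Omega^3_W)=0$ and $H^1(W,\Omega^2_W)=0$. From $0\to Z^2\to\Omega^2_W\to d\Omega^2_W\to0$ we get $H^1(W,Z^2)=0$. This group surjects onto the kernel of the projection.
\end{proof}

Choose a basis $M_1^\vee,\dots,M_{22}^\vee$ of $N^\vee$ such that the classes $L_i=pM_i^\vee$ for $i\leq2\sigma_0$, together with the $M_i^\vee$ for $i>2\sigma_0$, form a basis of $N$. Let $M_1,\dots,M_{22}\in N$ be the basis dual to the $M_i^\vee$. The $L_i$ give a basis of $V$, and $M_i\in pN^\vee$ for $i\leq2\sigma_0$. Fix $o\in X(k)$ and put
$$\Delta'\,=\,\Delta_X-X\times o-o\times X-\sum_{i>2\sigma_0}M_i^\vee\times M_i\ \in\ \CH^2(X\times X).$$

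\begin{Proposition}\label{diagonal}
We have $p\Delta'=\sum_{i\leq2\sigma_0}L_i\times M_i$. Consequently, $p$ kills the degree zero part of $\CH_0(X_{k'})$ for every field extension $k'/k$, and $\CH_0(X)=\ZZ$.
\end{Proposition}

\begin{proof}
By \cite{Fak}, a supersingular K3 surface over an algebraically closed field has $\CH_0\otimes\QQ=\QQ$. By \cite{BS}, a multiple of $\Delta_X-X\times o$ is thus supported on $D\times X$ for some curve $D$. Since $H^1(X,\OO_X)=0$, it is a sum of products of divisors and of cycles $x\times X$ with $x\in X(k)$. Comparing cohomology classes, we find that the asserted equality holds up to torsion.

By Lemma \ref{iota}, multiplication by $p$ on $\CH^2(X\times X)$ is a composition of two injective maps. For $\ell\neq p$, the $\ell$-primary torsion of this group injects into $H^3_{\text{\rm\'et}}(X\times X,\QQ_\ell/\ZZ_\ell(2))$ by the Merkurjev--Suslin theorem, see \cite{CSS}. The latter group is zero, and the equality follows.

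Letting both sides act on zero-cycles gives the second assertion. Over $k$, the degree zero part of $\CH_0$ is also divisible, hence trivial.
\end{proof}

\begin{Remark}
Studying the diagonal of a surface through torsion in $\CH^2$ of its square is the approach of Kahn \cite{Kahn} to the torsion order away from $p$. Controlling $p$-torsion cycles by logarithmic forms goes back to Gros and Suwa \cite{GS}.
\end{Remark}

\begin{Theorem}\label{complete}
Let $f_1,f_2:C\to X$ be morphisms from a smooth projective curve. Then $[f_1]=[f_2]$ if and only if $\theta(f_1)=\theta(f_2)$. In particular, an integral curve $D\subset X$ has order one if and only if $\theta(D)=0$.
\end{Theorem}

\begin{proof}
By Proposition \ref{necessary}, we may assume $\theta(f_1)=\theta(f_2)$ and must prove $[f_1]=[f_2]$. The last assertion is the case where $f_2$ is constant.

On a product we use the total complex of the double \v{C}ech complex attached to covers of the two factors. We write $u\boxtimes v$ for the exterior product of cochains, formed with Steinberg symbols for units and with wedge products for forms. Thus
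$$\delta(u\boxtimes v)=\delta u\boxtimes v+(-1)^{\deg u}\,u\boxtimes\delta v,$$
where $\deg$ is the \v{C}ech degree. A $2$-cocycle of $\DD$ is a pair $(s,b)$ with $\delta s=0$ and $\delta b=\dlog s$. Pairs of the form $(\delta t,\dlog t)$ or $(0,\delta c)$ are coboundaries.

\smallskip
{\sc Step 1}: a cocycle for $\iota(\Delta')$.
The de Rham class of $p\Delta'$ is zero. By Proposition \ref{diagonal}, the tensor $\sum L_i\otimes M_i$ therefore vanishes in $(V_k/K)^{\otimes2}\subset H^4_{\rm dR}(X\times X)$. So we can write
\begin{equation}\label{eq:tensor}
\sum_{i\leq2\sigma_0}L_i\otimes M_i\,=\,\sum_r\,(\kappa_r\otimes u_r+v_r\otimes\kappa'_r)
\end{equation}
with $\kappa_r,\kappa'_r\in K$ and $u_r,v_r\in V_k$. Put
$$s=\sum_{i\leq2\sigma_0}g(L_i)\boxtimes g(M_i),\qquad
b=\sum_r\bigl(\eta(\kappa_r)\boxtimes\gamma(u_r)-\gamma(v_r)\boxtimes\eta(\kappa'_r)\bigr).$$
The cochain $b$ consists of closed forms, and $\delta b=\dlog s$ by \eqref{eq:tensor}. Both $(s,b)$ and $\iota(\Delta')$ project to $p\Delta'$. By Lemma \ref{iota}, the pair $(s,b)$ represents $\iota(\Delta')$.

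\smallskip
{\sc Step 2}: $p$-th roots on $C$.
Choose a cover of $C$ that refines the preimages of $\{U_\alpha\}$ under both $f_1$ and $f_2$. On cochains we write $f^*=f_1^*-f_2^*$, which for units means the quotient. Define a $k$-linear map $\rho$ from $V_k$ to $0$-cochains of $1$-forms on $C$ by
$$\rho(\psi^je)\,=\,\Car^jf^*\eta,\qquad 0\leq j<2\sigma_0.$$
Then $\delta\rho(\lambda)=f^*\gamma(\lambda)$ for all $\lambda\in V_k$. By Lemma \ref{connections}, we also have $\rho(\kappa)=f^*\eta(\kappa)$ for $\kappa\in K$.

We claim that $\Car\rho(\lambda)=\rho(\psi\lambda)$. Both sides are $p^{-1}$-linear, so it suffices to take $\lambda=\psi^je$. For $j<2\sigma_0-1$ the claim holds by definition. For $j=2\sigma_0-1$, relation \eqref{eq:relation} shows that the difference of the two sides is $\theta(f_1)-\theta(f_2)=0$.

Since $\psi$ fixes $V$, the forms $\rho(L_i)$ are fixed by $\Car$. After refining the cover, we thus have $\rho(L_i)=\dlog w_i$ for $0$-cochains $w_i$ of units. The cocycle $f^*g(L_i)/\delta w_i$ is killed by $\dlog$. Hence
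$$f^*g(L_i)\,=\,z_i^p\cdot\delta w_i$$
for a $1$-cocycle $z_i$ of units. Let $A_i\in\Pic(C)$ be its class.

\smallskip
{\sc Step 3}: comparison on $C\times X$.
We let $f^*$ act on the first factor of exterior products. Put $t=\sum w_i\boxtimes g(M_i)$. Then
$$f^*s\,=\,p\sum_i z_i\boxtimes g(M_i)+\delta t.$$
Applying $\rho\boxtimes\gamma$ to \eqref{eq:tensor}, we find
\begin{align*}
\dlog t-f^*b
&=\sum_r\bigl(\rho(v_r)\boxtimes\gamma(\kappa'_r)+f^*\gamma(v_r)\boxtimes\eta(\kappa'_r)\bigr)\\
&=\delta\sum_r\rho(v_r)\boxtimes\eta(\kappa'_r),
\end{align*}
and the last sum consists of closed forms. So $(f^*s,f^*b)$ is cohomologous to $(p\sum z_i\boxtimes g(M_i),\,0)$, which represents $\iota(\sum A_i\times M_i)$. Step 1 and Lemma \ref{iota} now give
$$(f_1\times1)^*\Delta'-(f_2\times1)^*\Delta'\,=\,\sum_iA_i\times M_i\quad\text{in }\CH^2(C\times X).$$
On the generic fiber over $C$, the left side restricts to $[f_1]-[f_2]$ and the right side to zero.
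\end{proof}

Since $\theta$ is given by a local formula, points that are close at a single place are rationally equivalent.

\begin{Corollary}
Let $C$ have genus $g\geq1$, and let $u$ be a uniformizer at a closed point of $C$. If $f_1$ and $f_2$ agree modulo $u^{(2g-1)q+1}$, then $[f_1]=[f_2]$.
\end{Corollary}

\begin{proof}
The pullbacks of a regular $1$-form under $f_1$ and $f_2$ agree modulo $u^{(2g-1)q}$. By Lemma \ref{connections}, each term of $\theta$ arises from such a pullback by applying $\Car$ at most $\sigma_0$ times. Hence $\theta(f_1)-\theta(f_2)$ has a zero of order at least $2g-1$, and so it vanishes.
\end{proof}

\section{The Artin--Shioda conjecture for zero-cycles}
\label{sec:sweep}

In this section $X$ is an arbitrary K3 surface over $k$. Conditions (2) and (3) below are the analogues of unirationality and uniruledness. The requirement on the differential in (2) excludes maps that factor through Frobenius.

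\begin{Theorem}\label{sweep}
The following are equivalent:
\begin{enumerate}
\item $X$ is supersingular.
\item There is a dominant rational map $\mu:Y\dashrightarrow X$ from a surface, with $d\mu\neq0$, whose class in $\CH_0(X_{k(Y)})$ is that of a point $o\in X(k)$.
\item $X$ is swept out by constant cycle curves of order one.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) $\Rightarrow$ (2). Having Picard number at least $5$, the surface $X$ admits a genus one fibration $X\to\PP^1$. If it is quasi-elliptic, then $X$ is unirational \cite{RS}, say $k(X)\subset k(x,y)$. Replacing $k(x,y)$ by its subfield of $p$-th powers as long as that contains $k(X)$, we obtain a parametrization with non-zero differential. It satisfies (2).

Now assume that the fibration is elliptic. Every ample class is represented by a sum of rational curves \cite{LL}, so there is a rational multisection. Let $R\cong\PP^1$ be its normalization and put $Y=X\times_{\PP^1}R$. The generic fiber $E$ of $Y\to R$ is an elliptic curve, whose origin $r$ is given by $R\to X$. Let $\mu$ be multiplication by $p$ on $E$, followed by the projection to $X$.

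The map $\mu$ is dominant and is defined on all smooth fibers. On the zero section it restricts to $R\to X$, which is birational onto its image. Hence $d\mu\neq0$.

Let $y\in E(k(Y))$ be the generic point. On $E_{k(Y)}$ we have the rational equivalence
$$[py]-[r]\,=\,p\,([y]-[r]).$$
Push it forward to $X_{k(Y)}$. The right side becomes zero by Proposition \ref{diagonal}. The point $r$ lies on a rational curve defined over $k$, so it has the class of a $k$-point. This proves (2).

(2) $\Rightarrow$ (3). We may assume that $Y$ is smooth and projective and that $\mu$ is a morphism. For some dense open $Y^\circ\subset Y$, the graph of $\mu$ is rationally equivalent to $Y^\circ\times o$ on $Y^\circ\times X$. So $[\mu|_\Gamma]=[o]$ for every smooth connected curve $\Gamma\subset Y$ meeting $Y^\circ$, and this persists over extensions of $k$.

Take a point $y\in Y^\circ$ where $d\mu\neq0$ and whose fiber under $\mu$ is finite. In a sufficiently ample linear system, a general curve $\Gamma$ through $y$ is smooth and connected, is not tangent to $\ker d\mu$ at $y$, and misses the other points of this fiber. Then $\Gamma\to\mu(\Gamma)$ is birational. These conditions are open in $(y,\Gamma)$, so the geometric generic member $\Gamma$ of the linear system maps birationally onto its image $D$. Thus the generic point of $D$ has class $[o]$ over the function field of $D$. By specialization, so do its closed points, and $D$ has order one. Since $\mu$ is dominant, $D$ moves in a family of positive dimension.

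(3) $\Rightarrow$ (1). Let $D$ be the geometric generic member of the family, and let $H\subset X$ be an ample curve. The generic point of $D$ lies over the generic point of $X$, and $D$ meets $H$. Over an algebraically closed extension of $k(X)$, the generic point of $X$ is therefore rationally equivalent to a point of $H$. As in \cite{BS}, a multiple of $\Delta_X$ is then supported on $(X\times H)\cup(H'\times X)$ for some curve $H'$. It follows that divisors span $H^2_{\text{\rm\'et}}(X,\QQ_\ell(1))$, see \cite[Appendix to Lecture 1]{Bloch}.
\end{proof}

\begin{Remark}
The use of fiberwise multiplication by $p$ was suggested by Zou's proof \cite{Zou}. He applies it to rational curves on a moving family of torsors, and the target is their common Jacobian. This is why his target has $\sigma_0\leq9$. Our map needs no section on $X$, but our curves $\Gamma$ are not rational in general.
\end{Remark}

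\section{Linear systems}
\label{sec:linear}

Let $X$ be supersingular again. Let $L$ be a line bundle with a basis $x_0,\dots,x_g$ of global sections, where $g\geq1$. We write a section as $x=\sum t_nx_n$, so that the $t_n$ are homogeneous coordinates on $|L|=\PP^g$. Pulling back the Euler sequence gives
$$(F^{\sigma_0})^*T_{\PP^g}\,=\,\OO(q)^{g+1}\big/\,\OO\cdot(t_0^q,\dots,t_g^q).$$

If $D$ is the divisor of $x$, then $y\mapsto\Res(y\,\omega/x)$ identifies $H^0(X,L)/kx$ with $H^0(D,\omega_D)$. The Cartier operator $\Car_D$ on this space is dual to Frobenius on $H^1(D,\OO_D)$, and its iterates are
\begin{equation}\label{eq:cartier}
\Car_D^{\,i}(y)\,=\,\Car^i(x^{p^i-1}y\,\omega)/\omega\pmod{kx}.
\end{equation}

\begin{Theorem}\label{equations}
There are forms $I_0,\dots,I_g\in k[t_0,\dots,t_g]$ of degree $q$ such that the section $I$ of $(F^{\sigma_0})^*T_{\PP^g}$ that they define has the following properties.
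\begin{enumerate}
\item $I$ vanishes at $D\in|L|$ if and only if every component of $D$ of multiplicity prime to $p$ has order one.
\item A zero $D$ of $I$ is simple if and only if $D$ is ordinary.
\item $I$ has at most $(g+1)q^g$ isolated zeros, counted with multiplicity. Equality holds if its zero scheme is finite.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $x\neq0$ be a section with divisor $D=\sum m_iD_i$ and local equations $x_\alpha\in\OO(U_\alpha)$. By Lemma \ref{twoform}, the difference $\Theta(x_\beta)-\Theta(x_\alpha)=\Theta(x_\beta/x_\alpha)$ is regular on $U_\alpha\cap U_\beta$. It does not depend on $x$. Since $H^1(X,\Omega^2_X)=0$, there are regular $2$-forms $\tau_\alpha$, independent of $x$, such that the $\Theta(x_\alpha)-\tau_\alpha$ glue. We write the resulting rational $2$-form as
$$P(x)\,\omega/x,\qquad P(x)\in H^0(X,L).$$
It has at most simple poles, and its residue along $D_i$ is $m_i\,\theta(D_i)$. It is regular precisely when $P(x)\in kx$. By Theorem \ref{complete}, the condition $P(x)\in kx$ is therefore equivalent to the condition on $D$ in (1).

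To see how $P(x)$ depends on $x$, fix one $U_\alpha$ and drop the index $\alpha$. Put $\zeta=\sum_{j\leq\sigma_0}a_j\Car^j\eta$. For $j\leq\sigma_0$ we have $\Car^j(\dlog x\wedge\eta)=\dlog x\wedge\Car^j\eta$ by Lemma \ref{connections}. It follows that
\begin{equation}\label{eq:P}
P(x)\,\omega\,=\,dx\wedge\zeta-x\tau+\sum_{i=1}^{\sigma_0}a_{\sigma_0+i}\,\Car^i\bigl(x^{p^i-1}dx\wedge\xi\bigr).
\end{equation}
Choose $k$-linear maps $\ell_0,\dots,\ell_g:\OO(U_\alpha)\to k$ that restrict to the basis dual to $x_0,\dots,x_g$, and set
$$I_n(t)\,=\,\ell_n(P(x))^q.$$
The map $\Phi\mapsto\ell_n(\Car^i\Phi/\omega)^{p^i}$ is $k$-linear in the $2$-form $\Phi$. So the $i$-th summand in \eqref{eq:P} contributes to $I_n$ the $(q/p^i)$-th power of a form of degree $p^i$ in $t$. The first two terms contribute the $q$-th power of a linear form. Hence $I_n$ is a form of degree $q$. The vector $(I_0,\dots,I_g)$ is a multiple of $(t_0^q,\dots,t_g^q)$ if and only if $P(x)\in kx$. This proves (1).

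All contributions to $I_n$ except the one with $i=\sigma_0$ are $p$-th powers. The derivative of $x^{q-1}dx\wedge\xi$ in the direction $y\in H^0(X,L)$ is
$$d(x^{q-1}y)\wedge\xi\,=\,d(x^{q-1}y\,\xi)-x^{q-1}y\,\omega.$$
As $\Car$ kills exact forms and $a_{2\sigma_0}=1$, we obtain
\begin{equation}\label{eq:dI}
dI_n(y)\,=\,-\,\ell_n\bigl(\Car^{\sigma_0}(x^{q-1}y\,\omega)/\omega\bigr)^q.
\end{equation}
Since $d(t_n^q)=0$, formulas \eqref{eq:cartier} and \eqref{eq:dI} identify the tangent space of the zero scheme at $D$ with the kernel of $\Car_D^{\sigma_0}$. This proves (2).

Finally, $(F^{\sigma_0})^*T_{\PP^g}$ is globally generated, and its top Chern class has degree $(g+1)q^g$. Components of positive dimension contribute non-negatively to this degree \cite[Section 12.2]{Fulton}, which gives (3).
\end{proof}

\begin{Remark}
All rational curves in $|L|$ satisfy the equations $t_m^qI_n=t_n^qI_m$. The Artin--Shioda conjecture thus predicts that these equations have a solution set of positive dimension, with integral generic member, for some $L$. Theorem \ref{sweep} confirms this prediction for every Artin invariant. It remains open whether some such family has geometric genus zero when $\sigma_0=10$.
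\end{Remark}

\section{Elliptic fibrations and Igusa covers}
\label{sec:elliptic}

Let $X\to\PP^1$ be an elliptic fibration, possibly without a section, on a supersingular K3 surface. We take for $L$ the class of a fiber. The Hodge bundle, whose fiber at $D$ is $H^0(D,\omega_D)$, is $T_{\PP^1}\cong\OO(2)$. So the Hasse invariant $A$ is a binary form of degree $2(p-1)$, and $I=t_0^qI_1-t_1^qI_0$ is a binary form of degree $2q$.

Assume that the generic fiber is ordinary, that is, $A\neq0$. Let $U\subset\PP^1$ be the locus where $A$ does not vanish. It contains the multiplicative fibers and no additive ones. The \emph{Igusa cover} $\widetilde U\to U$ is the \'etale cover $s^{p-1}=A$ inside the total space of $\OO(2)$. Over the smooth fibers, it is the pullback of the Igusa curve of level $p$ along the classifying map of the Jacobian fibration \cite[Chapter 12]{KM}.

\begin{Theorem}\label{elliptic}
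In the affine coordinate $t=t_1/t_0$ we have
$$\frac{dI}{dt}\,=\,-A^{1+p+\dots+p^{\sigma_0-1}}.$$
Moreover:
\begin{enumerate}
\item The zeros of $I$ are the singular fibers and the smooth fibers of order one.
\item If there are $m$ multiplicative and $a$ additive fibers, then $m+2a\leq2q$.
\item The function $I/s^q$ is an \'etale morphism $\widetilde U\to\Aff^1$ with differential $-dt/s$. It sends all multiplicative fibers to $0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Put $x=x_0+tx_1$. Then $x_1$ is a basis of $H^0(X,L)/kx$ with coordinate $\ell_1-t\ell_0$, and the Hasse invariant is given by $\Car_D(x_1)=A(t)^{1/p}x_1$. Iterating,
$$\Car_D^{\sigma_0}(x_1)\,=\,A(t)^{1/p+\dots+1/q}\,x_1.$$
Together with \eqref{eq:dI}, this gives the formula for $dI/dt$. In particular, $I\neq0$.

All components of a singular fiber are rational, so (1) follows from Theorem \ref{equations}. At an additive fiber both $I$ and $dI/dt$ vanish. Since $\deg I=2q$, we get (2).

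On $\widetilde U$ we have $A^{(q-1)/(p-1)}=s^{q-1}$, and so $d(I/s^q)=-dt/s$. Here $s$ is a nowhere vanishing section of the pullback of $T_{\PP^1}$, and $dt/s$ is the dual $1$-form. It has no zeros, which proves (3).
\end{proof}

\begin{Example}
The Fermat quartic in characteristic $3$ has $\sigma_0=1$. It carries a genus one fibration with six fibers of type ${\rm I}_4$, which is used in \cite[Section 3]{IL}. Here $m=6=2q$. So the bound is attained, $I$ is the reduced discriminant up to a scalar, and no smooth fiber has order one.
\end{Example}

We close by returning to fibrations with a $p$-torsion section. The following statement was obtained in \cite{IL} by computing with Weierstra\ss\ equations, one characteristic at a time. It is shown there that the fiber in question is additive.

\begin{Corollary}[Ito--Liedtke]
An elliptic fibration with a $p$-torsion section on a supersingular K3 surface in odd characteristic has exactly one fiber that is not ordinary.
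\end{Corollary}

\begin{proof}
The torsion section forces the generic fiber to be ordinary and splits the Igusa cover. Hence $A=s^{p-1}$ for a non-zero binary quadratic form $s$. By Theorem \ref{elliptic}, the form $dt/s$ is exact, so it has no simple poles. Thus $s$ has a double root, and $U\cong\Aff^1$.
\end{proof}

\begin{thebibliography}{CSS}

\bibitem[Ar]{Artin} M.~Artin, \emph{Supersingular K3 surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) 7 (1974), 543--567.

\bibitem[Bl]{Bloch} S.~Bloch, \emph{Lectures on algebraic cycles}, second edition, Cambridge University Press, 2010.

\bibitem[BS]{BS} S.~Bloch, V.~Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. 105 (1983), 1235--1253.

\bibitem[CSS]{CSS} J.-L.~Colliot-Th\'el\`ene, J.-J.~Sansuc, C.~Soul\'e, \emph{Torsion dans le groupe de Chow de codimension deux}, Duke Math. J. 50 (1983), 763--801.

\bibitem[Fa]{Fak} N.~Fakhruddin, \emph{On the Chow groups of supersingular varieties}, Canad. Math. Bull. 45 (2002), 204--212.

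\bibitem[Fu]{Fulton} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GK]{GK} G.~van der Geer, T.~Katsura, \emph{On a stratification of the moduli of K3 surfaces}, J. Eur. Math. Soc. 2 (2000), 259--290.

\bibitem[GL]{GL} T.~Geisser, M.~Levine, \emph{The $K$-theory of fields in characteristic $p$}, Invent. Math. 139 (2000), 459--493.

\bibitem[Gi]{Gillet} H.~Gillet, \emph{$K$-theory and intersection theory}, in: Handbook of $K$-theory, Springer, 2005.

\bibitem[GS]{GS} M.~Gros, N.~Suwa, \emph{Application d'Abel--Jacobi $p$-adique et cycles alg\'ebriques}, Duke Math. J. 57 (1988), 579--613.

\bibitem[Hu]{Huy} D.~Huybrechts, \emph{Curves and cycles on K3 surfaces}, with an appendix by C.~Voisin, Algebr. Geom. 1 (2014), 69--106.

\bibitem[IL]{IL} H.~Ito, C.~Liedtke, \emph{Elliptic K3 surfaces with $p^n$-torsion sections}, arXiv:1003.0144.

\bibitem[Ka]{Kahn} B.~Kahn, \emph{Torsion order of smooth projective surfaces}, with an appendix by J.-L.~Colliot-Th\'el\`ene, arXiv:1605.01762.

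\bibitem[KM]{KM} N.~Katz, B.~Mazur, \emph{Arithmetic moduli of elliptic curves}, Princeton University Press, 1985.

\bibitem[LL]{LL} J.~Li, C.~Liedtke, \emph{Rational curves on K3 surfaces}, Invent. Math. 188 (2012), 713--727.

\bibitem[Og]{Ogus} A.~Ogus, \emph{Supersingular K3 crystals}, Ast\'erisque 64 (1979), 3--86.

\bibitem[RS]{RS} A.~N.~Rudakov, I.~R.~Shafarevich, \emph{Surfaces of type K3 over fields of finite characteristic}, J. Soviet Math. 22 (1983), 1476--1533.

\bibitem[Sh]{Shioda} T.~Shioda, \emph{Some results on unirationality of algebraic surfaces}, Math. Ann. 230 (1977), 153--168.

\bibitem[Va]{Val} D.~Valloni, \emph{The Brauer--Manin obstruction to weak approximation on a constant K3 surface}, arXiv:2611.33908.

\bibitem[Zo]{Zou} H.~Zou, \emph{Rational multisections and unirationality of supersingular K3 surfaces}, arXiv:2611.26115.

\end{thebibliography}

\end{document}
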